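\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fpq}{\mathcal{F}^{p,q}_{\alpha}}
\newcommand{\di}[1]{\langle #1\rangle}
\newcommand{\highlight}{\smallskip\noindent\textbf{Proof highlight.} }
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Exact circle-mean growth]{Exact Circle-Mean Growth in Gaussian Mixed-Norm Fock Spaces}
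\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda_{p,q}(r)$ be the supremum of the angular $L^p$-mean $M_p(f,r)$
over the unit ball of the mixed-norm Fock space $\Fpq$. Fang and Tien
determined this function up to a bounded factor. For $q<\infty$ we prove that
\[
\Lambda_{p,q}(r)=\max_{n\ge0}\frac{r^n}{\|z^n\|_{\Fpq}}
\]
at every radius if and only if $q\le2$ and $pq\le4$. For arbitrary exponents,
the values of $\alpha r^2$ at which this identity holds form a set of density
$\min\{1,2/q,2/\sqrt{pq}\}$. We find this set exactly when $q\ge p$, and so for
all classical Fock spaces with finite exponent. For all exponents we also
obtain the best constant in the Fang--Tien inequality and a two-term
asymptotic formula for $\Lambda_{p,q}$ with an explicit periodic coefficient.

The main tool is a sharp form of Hardy's convexity theorem: $M_p^q(f,r)$ is a
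convex function of $r^\beta$, $\beta>0$, for every $f$ holomorphic in an annulus
if and only if $\beta\le\min\{q,2,2\sqrt{q/p}\}$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}\label{sec:intro}

\subsection{Motivation}

How large can an entire function of Gaussian norm one be, in the mean, on a
given circle? For the mixed-norm Fock spaces $\Fpq$, whose definition is
recalled in Subsection~\ref{subsec:notation}, the question asks for the function
\[
\Lambda_{p,q}(r):=\sup\bigl\{M_p(f,r):\ \|f\|_{\Fpq}\le1\bigr\},\qquad r\ge0 .
\]
Fang and Tien \cite[Theorem~1.1]{FT} proved that
\begin{equation}\label{eq:FT}
M_p(f,r)\le C_{\alpha,q}\,(1+r)^{-\frac1q}e^{\frac\alpha2r^2}\|f\|_{\Fpq},
\qquad r\ge0,
\end{equation}
and they showed that monomials attain this bound up to a constant factor
\cite[Lemma~2.2]{FT}. The order of magnitude of $\Lambda_{p,q}$ is therefore known,
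and it does not involve $p$.

\smallskip\noindent
Their results leave open the best constant in \eqref{eq:FT}, the asymptotic
behavior of $\Lambda_{p,q}$, and its exact value. The natural guess is that some
monomial is extremal on each circle. For $p=q=2$ this follows from Parseval's
identity. We determine all exponents for which the guess is correct. For the
other exponents we locate the radii at which it fails and compute the leading
term of the discrepancy.

\subsection{Background}

The standard reference for Fock spaces is \cite{Zhu}. The structure theory of
the mixed-norm scale in \cite{FT} has been continued with work on sampling and
interpolation \cite{FTs}, Toeplitz operators \cite{DFT}, and projections
\cite{FTp}. To our knowledge, \eqref{eq:FT} has not been sharpened in the
literature.

\smallskip\noindent
The proof of \eqref{eq:FT} uses analyticity through Hardy's theorem \cite{Hardy}
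that $\log M_p(f,r)$ is convex in $\log r$. That theorem does not distinguish
$z^n$ from the multivalued power $z^\nu$, so it cannot give exact answers at
all radii. For $p=\infty$, the improvement of the three circles theorem that
comes from single-valuedness is a classical subject; see Heins \cite{Heins} and
the survey of Robinson \cite{Rob}. It is most explicit for series with
nonnegative coefficients \cite{Rob,AK}, and Parseval's identity reduces $p=2$ to
that case. For other finite $p$ and functions on a disk, convexity of $M_p(f,r)$
in $r$ was studied by Beckenbach, Gustin and Shniad \cite{BGS} and by Shniad
\cite{Shn}. Convexity of $M_p^p(f,r)$ in $r^2$ on a disk is known for $p\ge2$;
see Melentijevi\'c \cite[Lemma~1]{Mel}, who applies it to hypercontractivity.

\smallskip\noindent
We need the optimal improvement of Hardy's theorem for every finite $p$. We
derive it from an inequality on the circle due to Exner, Harrell and Loss
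\cite{EHL}. Our way of eliminating the argument of $f$ is close to the treatment
of magnetic rings by Dolbeault, Esteban, Laptev and Loss \cite{DELL}.

\subsection{Mixed-norm Fock spaces and notation}\label{subsec:notation}

Let $d\sigma=d\theta/2\pi$ on $[0,2\pi]$, and let $M_p(f,r)$ be the
$L^p(d\sigma)$-quasi-norm of $\theta\mapsto f(re^{i\theta})$. For $\alpha>0$,
$0<p\le\infty$ and $0<q<\infty$, the space $\Fpq$ consists of the entire
functions with
\[
\|f\|_{\Fpq}^q:=\int_0^\infty M_p^q(f,s)\,d\lambda_{\alpha q}(s)<\infty,
\qquad d\lambda_{\alpha q}(s):=\alpha q\,e^{-\frac{\alpha q}2s^2}s\,ds .
\]
For $q=\infty$ the quasi-norm is $\sup_{s\ge0}M_p(f,s)e^{-\alpha s^2/2}$. The
classical Fock spaces are the case $p=q$. We abbreviate the quasi-norm to
$\|f\|$, and call $f\ne0$ \emph{extremal at $r$} if
$M_p(f,r)=\Lambda_{p,q}(r)\|f\|$.

\smallskip\noindent
\textbf{Moments.} For $q<\infty$ and $\nu\ge0$ put
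\[
\m(\nu):=\int_0^\infty s^{q\nu}\,d\lambda_{\alpha q}(s)
=\Bigl(\frac2{\alpha q}\Bigr)^{\frac{q\nu}2}\Gamma\Bigl(1+\frac{q\nu}2\Bigr).
\]
Thus $\|z^n\|^q=\m(n)$ for $n\in\N_0=\{0,1,2,\dots\}$. We write
$\psi=\Gamma'/\Gamma$.

\smallskip\noindent
\textbf{Two recurring quantities.} For $q<\infty$ and $t\ge0$, set
\[
\ell=\ell(p,q):=\min\Bigl\{1,\ \frac2q,\ \frac2{\sqrt{pq}}\Bigr\},
\qquad
H_p(t):=\begin{cases}2t-pt^2,&t\le 1/p,\\ 1/p,&t\ge1/p.\end{cases}
\]
For $p=\infty$ these are read as $\ell=0$ and $H_\infty=0$. The function $H_p$ is
nondecreasing and $2$-Lipschitz, and $H_p(t)\le\min\{2t,1/p\}$.

\smallskip\noindent
\textbf{Further conventions.} We write $\di\nu:=\operatorname{dist}(\nu,\Z)$,
$x_+:=\max\{x,0\}$, and
\[
\phi_f(x):=\log M_p(f,e^x).
\]
A prime on $\phi_f$ means the right derivative. Constants $C$, and those implied
by $O(\cdot)$ and $\asymp$, depend only on $\alpha,p,q$ unless stated otherwise.

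\subsection{Main results and proof highlights}

In Theorems~\ref{thm:exact}--\ref{thm:constant} we fix $\alpha>0$ and
$0<p\le\infty$.

\subsubsection{The exact growth function}

\begin{theorem}\label{thm:exact}
Let $0<q<\infty$. The identity
\begin{equation}\label{eq:exact}
\Lambda_{p,q}(r)=\max_{n\in\N_0}\frac{r^n}{\|z^n\|}
=\max_{n\in\N_0}\frac{(\alpha qr^2/2)^{n/2}}{\Gamma(1+qn/2)^{1/q}}
\end{equation}
holds for every $r\ge0$ if and only if $q\le2$ and $pq\le4$.
\end{theorem}

\noindent
The condition says that $\ell=1$. In general, $\ell$ is the proportion of circles
on which \eqref{eq:exact} is true. To make this precise, let
\[
\I_n:=\{\alpha r^2:\ r\ge0,\ z^n\text{ is extremal at }r\},\qquad
y_n^\pm:=\frac2q\left(\frac{\Gamma\bigl(1+\frac q2(n\pm\ell)\bigr)}
{\Gamma\bigl(1+\frac q2n\bigr)}\right)^{\pm\frac2{q\ell}} .
\]
For $\ell=0$ we use the limiting value $y_n^\pm=\frac2q\exp\psi(1+qn/2)$. In all
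cases $y_0^-$ is defined separately to be $0$.

\begin{theorem}\label{thm:intervals}
Let $0<q<\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each $\I_n$ is a compact interval containing $[y_n^-,y_n^+]$. If
$p<\infty$, $(p,q)\ne(2,2)$, $r>0$ and $\alpha r^2\in[y_n^-,y_n^+]$, then every
function extremal at $r$ is a constant multiple of a monomial.
\item If $q\ge p$ or $pq\le4$, then $\I_n=[y_n^-,y_n^+]$. In particular,
\[
\I_n=\Bigl[n,\ n+\frac2q\Bigr]\qquad\text{when }q\ge\max\{p,2\}.
\]
\item For all $p$ and $q$, the endpoints of $\I_n$ are
$n+\frac1q\pm\frac\ell2+o(1)$ as $n\to\infty$. Hence $\bigcup_n\I_n$ has density
$\ell$ in $[0,\infty)$.
\end{enumerate}
\end{theorem}

\noindent
For the classical Fock spaces the outcome is simple. If $p\le2$, a monomial is
extremal on every circle. If $2<p<\infty$, this happens exactly when the
fractional part of $\alpha r^2$ is at most $2/p$.

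\highlight
By Theorem~\ref{thm:hardy} below, $s^{-qn}M_p^q(f,s)$ is convex both in
$s^{q\ell}$ and in $s^{-q\ell}$. We integrate one of the two supporting lines at
$s=r$, chosen according to the sign of the slope. When $\ell=1$ the argument
works for every radial measure, and also for annuli in place of circles
(Theorem~\ref{thm:radial}).

\subsubsection{Two-term asymptotics}

For $0\le\theta\le\frac12$ define
\begin{equation}\label{eq:Omega}
\Omega_{p,q}(\theta):=
\begin{cases}
\min\{q\theta^2,1/p\},& q\le p,\\[0.4em]
q\theta^2-\dfrac{(q\theta-1)_+^2}{q-p},& q>p,\ \theta\le1/p,\\[0.7em]
1/p,& q>p,\ \theta\ge1/p.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:asymptotic}
Let $0<q<\infty$. As $r\to\infty$,
\[
\Lambda_{p,q}(r)=\frac{e^{\frac\alpha2r^2}}{(\pi\alpha q\,r^2)^{\frac1{2q}}}
\left(1+\frac{1-3q\,\Omega_{p,q}\bigl(\di{\alpha r^2-\frac1q}\bigr)}
{12\,\alpha q^2r^2}+O\Bigl(\frac{\log r}{r^3}\Bigr)\right).
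\]
\end{theorem}

\noindent
So the leading constant is also independent of $p$. The angular exponent first
appears in the oscillating second term.

\highlight
On the logarithmic scale, the relevant part of the radial integral is a window
of width about $r^{-2}$. To second order it sees only the slope and the second
derivative of $\phi_f$ at $\log r$. Theorem~\ref{thm:hardy}(i) says which pairs
can occur, and $\Omega_{p,q}$ is the minimum over these pairs. Polynomials that
nearly attain the minimum come from truncating explicit model functions.

\subsubsection{The best constant}

\begin{theorem}\label{thm:constant}
For $0<q<\infty$, the least constant in \eqref{eq:FT} is
\[
C_{\alpha,q}=(1+r_*)^{\frac1q}e^{-\frac\alpha2r_*^2},\qquad
r_*:=\frac12\Bigl(\sqrt{1+\frac4{\alpha q}}-1\Bigr),
\]
and equality holds for constant functions at $r=r_*$. For $q=\infty$ one has
$\Lambda_{p,\infty}(r)=e^{\alpha r^2/2}$ for every $r\ge0$.
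\end{theorem}

\noindent
The proof of this theorem is elementary and needs only the classical form of
Hardy's theorem.

\subsubsection{Sharp convexity of integral means}

\begin{theorem}\label{thm:hardy}
Let $0<p,q<\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $f$ is holomorphic and zero-free near the circle $|z|=e^x$, then
\begin{equation}\label{eq:curv}
\phi_f''(x)\ge H_p\bigl(\di{\phi_f'(x)}\bigr).
\end{equation}
For every prescribed real value of $\phi_f'(x)$, the right side is the infimum
of the left side.
\item Let $\beta>0$. Then $M_p^q(f,r)$ is a convex function of $r^\beta$, for
every annulus centered at $0$ and every $f$ holomorphic in it, if and only if
\[
\beta\le q\ell=\min\bigl\{q,\ 2,\ 2\sqrt{q/p}\bigr\}.
\]
\end{enumerate}
\end{theorem}

\noindent
For example, $M_p(f,r)$ is convex in $r$ whenever $0<p\le4$, and on annuli this
fails for every finite $p>4$. We make no claim about the corresponding threshold
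on disks.

\highlight
The slope $\phi_f'$ is the average of $\re(zf'/f)$ with weight proportional to
$|f|^p$, while the unweighted average is an integer. A nonintegral slope
therefore forces both $|f|$ and $\re(zf'/f)$ to vary along the circle. Each
variation contributes to $\phi_f''$, and $H_p$ is the least possible total.

\subsection{Guide to the paper}

Section~\ref{sec:convexity} proves Theorem~\ref{thm:hardy} and constructs the
model functions. Section~\ref{sec:monomials} proves parts (i) and (ii) of
Theorem~\ref{thm:intervals} and treats general radial measures.
Section~\ref{sec:asymptotics} proves Theorem~\ref{thm:asymptotic} and completes
Theorems~\ref{thm:exact} and~\ref{thm:intervals}. Section~\ref{sec:constant}
proves Theorem~\ref{thm:constant}. No result of \cite{FT} is used in the proofs.

\smallskip\noindent
Two things are not determined here. At radii where no monomial is extremal, we
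have an exact expression for $\Lambda_{p,q}$ only if $p=2$
(Proposition~\ref{prop:p2}) or $q=\infty$. When $q<p$ and $pq>4$, we know the
endpoints of $\I_n$ only asymptotically.

\section{A sharp form of Hardy's convexity theorem}\label{sec:convexity}

We first prove the differential inequality \eqref{eq:curv}, then construct
functions that nearly attain it, and finally integrate it.

\smallskip\noindent
Let $f\not\equiv0$ be holomorphic in an annulus centered at $0$. The theorems of
Hardy and Hadamard say that $\phi_f$ is convex for $0<p\le\infty$; see
\cite[Chapter~1]{Duren}. (On an annulus, with $p<\infty$, note that $|z|^c|f|^p$
is subharmonic for every real $c$. So $e^{cx}M_p^p(f,e^x)$ is convex for every
$c$, which is equivalent to the claim.) For $p<\infty$, the function $\phi_f$ is
smooth outside the locally finite set $\{\log|z|:f(z)=0\}$. If $f$ is holomorphic
in a disk centered at $0$, then also $\phi_f'\ge0$.

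\subsection{The differential inequality}

The first lemma is due to Exner, Harrell and Loss \cite{EHL}; see also
\cite{DELL}. We include a short proof.

\begin{lemma}\label{lem:EHL}
Let $\rho$ be a positive $2\pi$-periodic $C^1$ function with
$\int\rho^2d\sigma=1$, and let $J:=\int\rho^{-2}d\sigma$. Then
\[
\int(\rho')^2\,d\sigma\ge\frac14\Bigl(1-\frac1J\Bigr).
\]
\end{lemma}

\begin{proof}
Put $\chi(\theta):=\frac1{2J}\int_0^\theta\rho(\xi)^{-2}d\xi$ and
$v:=\rho e^{i\chi}$. Since $\chi(2\pi)=\pi$, we have $v(\theta+2\pi)=-v(\theta)$,
so all frequencies of $v$ lie in $\frac12+\Z$. By Parseval's identity,
\[
\frac14\le\int|v'|^2d\sigma=\int(\rho')^2d\sigma+\frac1{4J}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:identities}
Let $p<\infty$, and let $f$ be holomorphic and zero-free near $|z|=e^x$. For
$z=e^{x+i\theta}$ put
\[
\rho(\theta):=\Bigl(\frac{|f(z)|}{M_p(f,e^x)}\Bigr)^{p/2},\qquad
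w(\theta):=\re\frac{zf'(z)}{f(z)},\qquad \nu:=\phi_f'(x).
\]
Then
\begin{equation}\label{eq:identities}
\nu=\int\rho^2w\,d\sigma,\qquad
\phi_f''(x)=\frac4p\int(\rho')^2d\sigma+p\int\rho^2(w-\nu)^2d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Let $h=zf'/f$ and $W(x)=M_p^p(f,e^x)$. The function $\log|f|$ is harmonic in
$(x,\theta)$, with gradient $(\re h,-\im h)$. Hence
$(\partial_x^2+\partial_\theta^2)|f|^p=p^2|f|^p|h|^2$. Integration in $\theta$
gives
\[
\frac{W'}W=p\int\rho^2w\,d\sigma,\qquad
\frac{W''}W=p^2\int\rho^2|h|^2d\sigma .
\]
Since $\phi_f=\frac1p\log W$, we obtain the formula for $\nu$ and
\[
\phi_f''=p\int\rho^2(\im h)^2d\sigma+p\int\rho^2(w-\nu)^2d\sigma .
\]
It remains to note that $\rho'=-\frac p2\rho\im h$.
\end{proof}

\noindent
For $p<\infty$, $t\in\R$ and $0<y\le1$, set
\[
\Phi_t(y):=\frac yp+pt^2\,\frac{1-y}y .
\]
If $t\ne0$, then $\Phi_t$ is least at $y=\min\{p|t|,1\}$, and its minimum is
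$H_p(|t|)$.

\begin{proposition}\label{prop:curv}
Inequality \eqref{eq:curv} holds.
\end{proposition}

\begin{proof}
We keep the notation of the two lemmas and put $t=\di\nu$. By
\eqref{eq:identities} we may assume $t>0$. The winding number
$N=\int w\,d\sigma$ is an integer. As $\int\rho^2(w-\nu)d\sigma=0$,
\[
N-\nu=\int\rho\,(w-\nu)\,(\rho^{-1}-\rho)\,d\sigma .
\]
Since $\int(\rho^{-1}-\rho)^2d\sigma=J-1$, the Cauchy--Schwarz inequality yields
\[
t^2\le(N-\nu)^2\le(J-1)\int\rho^2(w-\nu)^2d\sigma .
\]
In particular $J>1$, so $y:=1-1/J$ lies in $(0,1)$, and $J-1=y/(1-y)$. Now
\eqref{eq:identities} and Lemma~\ref{lem:EHL} give
$\phi_f''(x)\ge\Phi_t(y)\ge H_p(t)$.
\end{proof}

\subsection{Model functions}

The next lemma shows that \eqref{eq:curv} is optimal. Its error terms are needed
in Section~\ref{sec:asymptotics}.

\begin{lemma}\label{lem:model}
Let $0<p\le\infty$, $|t|\le\frac12$ and $0<\eps\le\frac12$. There is a function
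$k$, holomorphic and zero-free near the annulus
$\{e^{-\eps/2}\le|z|\le e^{\eps/2}\}$, such that $|k|\le C$ on this annulus and
\begin{equation}\label{eq:model}
\Bigl|\phi_k(x)-tx-\frac12H_p(|t|)x^2\Bigr|
\le C\Bigl(\eps x^2+|x|^3\log\frac1\eps\Bigr),\qquad |x|\le\frac\eps2 .
\end{equation}
The constant $C$ depends only on $p$.
\end{lemma}

\begin{proof}
For $p=\infty$ take $k(z)=\exp\bigl(\frac{\eps+t}2z+\frac{\eps-t}{2z}-\eps\bigr)$.
Then
\[
\log|k(e^{x+i\theta})|=(\eps\cosh x+t\sinh x)\cos\theta-\eps .
\]
The coefficient of $\cos\theta$ is positive for $|x|\le\eps/2$. Hence
$\phi_k(x)=\eps(\cosh x-1)+t\sinh x$, and the assertions follow.

\smallskip\noindent
Let $p<\infty$. For $t=0$ take $k=1$. Otherwise set
\[
y:=\min\{p|t|,1-\eps\},\qquad c:=\sqrt{\frac y{2-y}},\qquad
a:=\frac1p+\frac ty,\qquad b:=\frac1p-\frac ty .
\]
Then $|a|+|b|\le C$, and $c\le e^{-\eps}$ because
$c^2\le\frac{1-\eps}{1+\eps}\le e^{-2\eps}$. Using principal branches, define
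\[
k(z):=(1+c^2)^{-1/p}(1+cz)^a(1+c/z)^b,\qquad c<|z|<1/c .
\]

\smallskip\noindent
\emph{Step 1: the first two derivatives at $0$.}
Let $D(\theta)=|1+ce^{i\theta}|$. On the unit circle, $|k|^p=D^2/(1+c^2)$. Thus
$\phi_k(0)=0$ and $\rho^2=D^2/(1+c^2)$ in Lemma~\ref{lem:identities}. The Poisson
kernel gives $\int D^{-2}d\sigma=(1-c^2)^{-1}$ and
$\int D^{-2}\sin^2\theta\,d\sigma=\frac12$. As $y=2c^2/(1+c^2)$, it follows that
\[
J=\frac1{1-y},\qquad
\int(\rho')^2d\sigma=\frac{c^2}{1+c^2}\int\frac{\sin^2\theta}{D^2}\,d\sigma=\frac y4 .
\]
Moreover,
\[
w=(a-b)\re\frac{ce^{i\theta}}{1+ce^{i\theta}}
=\frac ty\Bigl(1-\frac{1-c^2}{D^2}\Bigr)
=t+\frac{t(1-y)}y\,(1-\rho^{-2}).
\]
By \eqref{eq:identities}, $\phi_k'(0)=t$ and
\[
\phi_k''(0)=\frac yp+p\,\frac{t^2(1-y)^2}{y^2}\,(J-1)=\Phi_t(y).
\]
If $y=p|t|$, this equals $H_p(|t|)$. Otherwise $y=1-\eps$, and the minimum point
of $\Phi_t$ lies in $[1-\eps,1]$, where $|\Phi_t'|\le C$. In both cases
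$\phi_k''(0)=H_p(|t|)+O(\eps)$.

\smallskip\noindent
\emph{Step 2: the third derivative.}
Let $|x|\le\eps/2$. Then
\[
c\,|e^{\pm x}-1|\le e^{-\eps/2}-e^{-\eps}\le\tfrac12(1-e^{-\eps})\le\tfrac12D,
\]
so $\frac12D\le|1+ce^{\pm(x+i\theta)}|\le\frac32D$. Consequently, at
$z=e^{x+i\theta}$,
\[
|k|^p\asymp D^2,\qquad \bigl|\partial_x^j\log|k|\bigr|\le CD^{-j}\quad(j=1,2,3).
\]
In particular $|k|\le C$, and $\bigl|\partial_x^j|k|^p\bigr|\le CD^{2-j}$ for
$j=1,2,3$. Since $D\ge C^{-1}(\eps+|\theta-\pi|)$ on $[0,2\pi]$, the function
$W(x)=M_p^p(k,e^x)$ satisfies
\[
W\asymp1,\qquad |W'|+|W''|\le C,\qquad |W'''|\le C\log\frac1\eps .
\]
Hence $|\phi_k'''|\le C\log(1/\eps)$, and Taylor's formula gives \eqref{eq:model}.
\end{proof}

\subsection{Convexity in a power of the radius}

\begin{lemma}\label{lem:parabola}
Let $0<p,q<\infty$ and $\beta>0$. The inequality
\begin{equation}\label{eq:parabola}
H_p(\di\nu)\ge\nu(\beta-q\nu)
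\end{equation}
holds for all real $\nu$ if and only if $\beta\le q\ell$.
\end{lemma}

\begin{proof}
Assume \eqref{eq:parabola}. Taking $\nu=1$ gives $\beta\le q$. Letting
$\nu\downarrow0$ gives $\beta\le2$. Taking $\nu=1/\sqrt{pq}$ and using
$H_p\le1/p$ gives $\beta\le2\sqrt{q/p}$.

\smallskip\noindent
Conversely, let $\beta\le q\ell$. The right side of \eqref{eq:parabola} is
positive only for $0<\nu<\ell$. For such $\nu$ put $t=\min\{\nu,\ell-\nu\}$. Then
$\nu(\beta-q\nu)\le qt(\ell-t)$, and $t\le\di\nu$ because $\ell\le1$. So it is
enough to prove $H_p(t)\ge qt(\ell-t)$. If $t\ge1/p$, this follows from
$q\ell^2/4\le1/p$. If $t\le1/p$, it reduces to $2-pt\ge q(\ell-t)$, which is
linear in $t$. At $t=0$ it holds because $q\ell\le2$. At $t=1/p$ it holds because
$q\ell\le2\sqrt{q/p}\le1+q/p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardy}]
(i) The inequality is Proposition~\ref{prop:curv}. For sharpness we may take
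$x=0$. Write the prescribed slope as $n+t$ with $n\in\Z$ and $|t|\le\frac12$, and
let $f=z^nk$ with $k$ from Lemma~\ref{lem:model}. Then $\phi_f'(0)=n+t$ and
$\phi_f''(0)=H_p(|t|)+O(\eps)$, where $\eps$ is arbitrarily small.

\smallskip\noindent
(ii) Where $\phi_f$ is smooth, the second derivative of $e^{q\phi_f(x)}$ with
respect to $e^{\beta x}$ is a positive multiple of
\[
\phi_f''-\phi_f'\,(\beta-q\phi_f').
\]
By (i) and Lemma~\ref{lem:parabola}, this is nonnegative for all $f$ exactly when
$\beta\le q\ell$. The remaining points form a locally finite set. At each of
them the left derivative is at most the right derivative, since $\phi_f$ is
convex. This proves (ii).
\end{proof}

\noindent
We will use the theorem through its supporting lines. For $\xi>0$ let
$L_\gamma(\xi):=(\xi^\gamma-1)/\gamma$ if $\gamma\ne0$, and $L_0(\xi):=\log\xi$.

\begin{corollary}\label{cor:support}
Let $0<p\le\infty$, $0<q<\infty$ and $n\in\Z$. Let $f\not\equiv0$ be holomorphic
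in $R_1<|z|<R_2$, let $r,s\in(R_1,R_2)$, and put $\nu=\phi_f'(\log r)$. Then, for
either choice of sign,
\begin{equation}\label{eq:support}
M_p^q(f,s)\ge M_p^q(f,r)\Bigl(\frac sr\Bigr)^{qn}
\Bigl[1+q(\nu-n)L_{\pm q\ell}\Bigl(\frac sr\Bigr)\Bigr].
\end{equation}
\end{corollary}

\begin{proof}
Let $F(z)=z^{-n}f(z)$. For $p<\infty$, apply Theorem~\ref{thm:hardy}(ii) to
$F(z)$ and to $F(1/z)$. It shows that $M_p^q(F,s)$ is convex in $s^{q\ell}$ and
in $s^{-q\ell}$. For $p=\infty$ it is convex in $\log s$, by Hadamard's theorem.
In each case \eqref{eq:support} says that the graph lies above a one-sided
tangent at $s=r$.
\end{proof}

\section{Extremal monomials}\label{sec:monomials}

In this section $0<q<\infty$. We integrate \eqref{eq:support}, first against the
Gaussian weight and then against an arbitrary radial measure.

\subsection{The intervals of extremality}

We need one elementary expansion. For $p<\infty$, Parseval's identity applied to
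$(1+z)^{p/2}$ gives
\begin{equation}\label{eq:G}
G(\xi):=M_p^q(1+z,\xi)=1+\frac{pq}4\xi^2+O(\xi^4),\qquad \xi\to0 .
\end{equation}
Also $G(\xi)\sim\xi^q$ as $\xi\to\infty$. Therefore
$|G(\xi)-1|\le C(\xi^2+\xi^q)$ for all $\xi>0$.

\begin{proof}[Proof of Theorem~\ref{thm:intervals}\textup{(i)} and \textup{(ii)}]
Let $d\mu_n(s):=s^{qn}d\lambda_{\alpha q}(s)/\m(n)$, a probability measure. By
the formula for $\m$, for $r>0$,
\begin{equation}\label{eq:signs}
\begin{aligned}
\int L_{q\ell}(s/r)\,d\mu_n(s)\ge0&\iff\alpha r^2\le y_n^+&&(n\ge0),\\
\int L_{-q\ell}(s/r)\,d\mu_n(s)\le0&\iff\alpha r^2\ge y_n^-&&(n\ge1).
\end{aligned}
\end{equation}

\smallskip\noindent
\emph{Step 1: extremality.}
At $r=0$ the constants are extremal, since $|f(0)|\le M_p(f,s)$ for all $s$. Let
$r>0$ and $\alpha r^2\in[y_n^-,y_n^+]$. Let $0\ne f\in\Fpq$, and put
$\nu=\phi_f'(\log r)\ge0$. Use \eqref{eq:support} with the plus sign if
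$\nu\ge n$, and with the minus sign if $\nu<n$. The second case forces $n\ge1$.
Integrating and applying \eqref{eq:signs}, we get
\begin{equation}\label{eq:chain}
\|f\|^q\ge M_p^q(f,r)\,\frac{\m(n)}{r^{qn}}
\Bigl[1+q(\nu-n)\int L_{\pm q\ell}(s/r)\,d\mu_n(s)\Bigr]
\ge M_p^q(f,r)\,\frac{\m(n)}{r^{qn}} .
\end{equation}
Thus $z^n$ is extremal at $r$.

\smallskip\noindent
\emph{Step 2: $\I_n$ is a compact interval.}
The monomial $z^n$ is extremal at $r>0$ if and only if
$r^{-n}M_p(f,r)\le\|f\|/\|z^n\|$ for every $f\in\Fpq$. The left side is
continuous and convex in $\log r$, so these radii form an interval that is closed
in $(0,\infty)$. Comparison with $z^{n+1}$ shows that it is bounded. For
$n\ge1$, comparison with $z^{n-1}$ keeps it away from $0$. For $n=0$ it extends
to $0$ by Step~1.

\smallskip\noindent
\emph{Step 3: equality.}
Suppose that $p<\infty$ and that the function $f$ in Step~1 is extremal. Then
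\eqref{eq:chain} is a chain of equalities. By continuity, \eqref{eq:support} is
an equality for all $s>0$, so
\[
M_p^q(f,s)=s^{qn}\bigl(A+Bs^{\pm q\ell}\bigr).
\]
Here $B\ge0$ by the choice of sign, and $A\ge0$ because the left side is
positive. Subharmonicity gives $M_\infty(f,s)\le CM_p(f,2s)$, so $f$ is a
polynomial. Its degree and its order at $0$ are read off from $s\to\infty$ and
$s\to0$. If $AB=0$ they coincide, and $f$ is a multiple of a monomial. If $AB>0$
they differ by $\ell\in(0,1]$. Then $\ell=1$ and $f=c_0z^j(1+cz)$ with
$c_0c\ne0$, and $G(\xi)=1+B'\xi^q$ for some $B'$. The behavior of $G$ at infinity
gives $B'=1$, and \eqref{eq:G} then gives $p=q=2$. This completes (i).

\smallskip\noindent
\emph{Step 4: proof of \textup{(ii)}.}
The hypothesis implies that $p<\infty$ and that $\ell=1$ or $\ell=2/q$. Let $z^n$
be extremal at $r>0$. Below, the minus sign is used only for $n\ge1$.

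If $\ell=1$, comparison with $z^{n\pm1}$ gives $r^{\pm q}\le\int s^{\pm q}d\mu_n$.
If $\ell=2/q$, then $q\ge2$, and we compare with $z^n(1+\eps z^{\pm1})$. This gives
\[
G(\eps r^{\pm1})-1\le\int\bigl(G(\eps s^{\pm1})-1\bigr)\,d\mu_n(s).
\]
Divide by $\eps^2$ and let $\eps\downarrow0$. For $\eps\le1$ the resulting
integrand is dominated by $C(s^{\pm2}+s^{\pm q})\in L^1(\mu_n)$, so \eqref{eq:G}
yields $r^{\pm2}\le\int s^{\pm2}d\mu_n$. In both cases \eqref{eq:signs} shows that
$\alpha r^2\in[y_n^-,y_n^+]$.

Finally, if $q\ge\max\{p,2\}$, then $q\ell=2$. The identity
$\Gamma(x+1)=x\Gamma(x)$ gives $y_n^-=n$ and $y_n^+=n+2/q$.
\end{proof}

\subsection{Arbitrary radial measures}

Suppose that $\ell=1$, and let $f\not\equiv0$ be holomorphic in a disk centered
at $0$. Write $\phi_f'(\log r)=n+t$ with $n\in\N_0$ and $0\le t<1$. Then
\eqref{eq:support} with the plus sign becomes
\begin{equation}\label{eq:binomial}
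M_p^q(f,s)\ge M_p^q(f,r)\Bigl[(1-t)\Bigl(\frac sr\Bigr)^{qn}
+t\Bigl(\frac sr\Bigr)^{q(n+1)}\Bigr].
\end{equation}
No weight appears here, which leads to the following result.

\begin{theorem}\label{thm:radial}
Let $q\le2$, $pq\le4$ and $0<R\le\infty$. Let $\mu$ be a positive Borel measure on
$(0,R)$ such that $0<m_n:=\int s^{qn}d\mu<\infty$ for all $n\in\N_0$. Let $f$ be
holomorphic in $|z|<R$, with $\|f\|_\mu^q:=\int M_p^q(f,s)\,d\mu(s)<\infty$. Then,
for $0<r<R$ and $0<r_1<r_2<R$,
\begin{align}
M_p^q(f,r)&\le\Bigl(\sup_{n\in\N_0}\frac{r^{qn}}{m_n}\Bigr)\|f\|_\mu^q,
\label{eq:circle}\\
\int_{[r_1,r_2]}M_p^q(f,s)\,d\mu(s)&\le
\Bigl(\sup_{n\in\N_0}\frac1{m_n}\int_{[r_1,r_2]}s^{qn}d\mu(s)\Bigr)\|f\|_\mu^q .
\label{eq:annulus}
\end{align}
Both constants are best possible.
\end{theorem}

\begin{proof}
Optimality is seen on monomials. We may assume $f\not\equiv0$. Integrating
\eqref{eq:binomial} against $\mu$ gives \eqref{eq:circle}.

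\smallskip\noindent
For \eqref{eq:annulus}, choose $n\in\N_0$ with
\[
(r_2/r_1)^n\le M_p(f,r_2)/M_p(f,r_1)\le(r_2/r_1)^{n+1}.
\]
Let $g(s)=s^{qn}(A+Bs^q)$ agree with $M_p^q(f,s)$ at $r_1$ and $r_2$. The choice
of $n$ gives $A,B\ge0$. By Theorem~\ref{thm:hardy}(ii), $s^{-qn}M_p^q(f,s)$ is
convex in $s^q$. Hence $M_p^q(f,\cdot)\le g$ on $S:=[r_1,r_2]$, and
$M_p^q(f,\cdot)\ge g$ off $S$. If $\kappa\le1$ denotes the supremum in
\eqref{eq:annulus}, then
\[
(1-\kappa)\int_SM_p^q(f,\cdot)\,d\mu\le(1-\kappa)\int_Sg\,d\mu
\le\kappa\int_{S^c}g\,d\mu\le\kappa\int_{S^c}M_p^q(f,\cdot)\,d\mu .
\]
This is \eqref{eq:annulus}.
\end{proof}

\noindent
For $p=q=2$ and the Gaussian weight, \eqref{eq:annulus} is the known
diagonalization of radial localization operators; see Daubechies \cite{Dau}. For
the Bergman space $A^p$ of the unit disk, with normalized area measure and
$0<p\le2$, estimate \eqref{eq:circle} is the exact bound
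\[
M_p(f,r)\le\max_{n\in\N_0}\Bigl(1+\frac{pn}2\Bigr)^{1/p}r^n\,\|f\|_{A^p}.
\]

\subsection{The angular exponent two}

For $p=2$, two consecutive monomials always suffice.

\begin{proposition}\label{prop:p2}
For $0<p\le2$, $0<q<\infty$ and $r>0$,
\[
\Lambda_{p,q}(r)^{-q}\ge\inf_{n\in\N_0,\ 0\le t\le1}\int_0^\infty
\Bigl[(1-t)\Bigl(\frac sr\Bigr)^{2n}+t\Bigl(\frac sr\Bigr)^{2n+2}\Bigr]^{q/2}
d\lambda_{\alpha q}(s),
\]
with equality when $p=2$.
\end{proposition}

\begin{proof}
Since $\ell(p,2)=1$, we may use \eqref{eq:binomial} with the exponent $2$. Raise
it to the power $q/2$ and integrate. For $p=2$, test on
$\sqrt{1-t}\,(z/r)^n+\sqrt t\,(z/r)^{n+1}$.
\end{proof}

\section{Two-term asymptotics}\label{sec:asymptotics}

Here $0<p\le\infty$, $0<q<\infty$, and $r$ is large. We rewrite the extremal
problem as the minimization of an expectation, and then bound the minimum from
both sides.

\subsection{Reduction to an expectation}

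Put
\[
u:=\frac{\alpha q}2r^2,\qquad \nu_r:=\alpha r^2-\frac1q,\qquad
g_f(x):=\phi_f(\log r+x)-\phi_f(\log r)-\nu_rx .
\]
Let $X$ be a real random variable with density
\[
\frac{2u^{u+1/2}}{\Gamma(u+\frac12)}\exp\bigl((2u+1)x-ue^{2x}\bigr).
\]
Since $q\nu_r=2u-1$, the substitution $s=re^x$ gives, for $f\not\equiv0$,
\begin{equation}\label{eq:reduction}
\frac{M_p^q(f,r)}{\|f\|^q}=\frac{u^{u-1/2}}{\Gamma(u+\frac12)}\cdot
\frac1{\E\,e^{qg_f(X)}} .
\end{equation}
By Stirling's formula,
\begin{equation}\label{eq:stirling}
\frac{u^{u-1/2}}{\Gamma(u+\frac12)}
=\frac{e^u}{\sqrt{2\pi u}}\Bigl(1+\frac1{24u}+O(u^{-2})\Bigr).
\end{equation}

\begin{lemma}\label{lem:moments}
As $u\to\infty$, we have $\E X=O(u^{-2})$ and $\E X^2=\frac1{4u}+O(u^{-2})$.
For fixed $K,j>0$, with constants that may depend on them,
\begin{equation}\label{eq:tails}
\E\bigl(|X|^3e^{K|X|}\bigr)=O(u^{-3/2}),\qquad
\E\Bigl(e^{K\sqrt u|X|};\ \sqrt u\,|X|>\tfrac14\log u\Bigr)=O(u^{-j}).
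\end{equation}
\end{lemma}

\begin{proof}
For $c>-2u-1$,
\[
\log\E e^{cX}=\log\Gamma\Bigl(u+\frac12+\frac c2\Bigr)
-\log\Gamma\Bigl(u+\frac12\Bigr)-\frac c2\log u .
\]
We have $\psi(u+\frac12)=\log u+O(u^{-2})$ and $\psi'(u+\frac12)=1/u+O(u^{-2})$;
see \cite[\S\S6.3--6.4]{AS}. Differentiation at $c=0$ gives the first two
moments. Taylor's formula with $c=\pm K\sqrt u$ shows that
$\E e^{K\sqrt u|X|}=O(1)$ for every fixed $K$. This implies \eqref{eq:tails},
because $|X|^3\le6u^{-3/2}e^{\sqrt u|X|}$, and because
$1\le u^{-j}e^{4j\sqrt u|X|}$ on the event in question.
\end{proof}

\noindent
For $|\tau|\le1$ and $0\le h\le1$ let
$T_{\tau,h}(x):=1+q\tau x+\frac q2(q\tau^2+h)x^2$. The lemma gives, uniformly in
$\tau$ and $h$,
\begin{equation}\label{eq:T}
\E\,T_{\tau,h}(X)=1+\frac q{8u}(q\tau^2+h)+O(u^{-2}),\qquad
\E\,e^{q\tau X}=1+\frac{q^2\tau^2}{8u}+O(u^{-3/2}).
\end{equation}
The next lemma minimizes $q\tau^2+h$ under the constraint \eqref{eq:curv}.

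\begin{lemma}\label{lem:Omega}
For every real $\eta$,
\[
\min_{\nu\in\R}\bigl[q(\nu-\eta)^2+H_p(\di\nu)\bigr]=\Omega_{p,q}(\di\eta)\le\frac q4 .
\]
Moreover, $\Omega_{p,q}(\theta)<q\theta^2$ whenever $\frac\ell2<\theta\le\frac12$.
\end{lemma}

\begin{proof}
The case $p=\infty$ is immediate, so let $p<\infty$. Put $\theta=\di\eta$ and
$Q(t)=q(t-\theta)^2+H_p(t)$. Since $|\di\nu-\theta|\le|\nu-\eta|$, with equality
attainable for each value of $\di\nu$, the minimum is that of $Q$ on
$[0,\frac12]$. As $Q$ increases on $[\frac12,\infty)$, we may minimize over all
$t\ge0$. The minimum is at most $Q(0)=q\theta^2\le q/4$.

\smallskip\noindent
If $q\le p$, then $Q$ is concave on $[0,1/p]$. So the minimum is the smaller of
$q\theta^2$ and $1/p+q(1/p-\theta)_+^2$. This equals $\min\{q\theta^2,1/p\}$,
because $q\theta^2\le1/p$ when $\theta\le1/p$.

\smallskip\noindent
If $q>p$, then $Q'(t)=2q(t-\theta)+2(1-pt)_+$ is increasing. The minimum is at
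$t=(q\theta-1)_+/(q-p)$ when $\theta\le1/p$, and at $t=\theta$ when
$\theta\ge1/p$. This gives \eqref{eq:Omega}.

\smallskip\noindent
Finally let $\frac\ell2<\theta\le\frac12$, so that $\ell<1$. If $q\le p$, then
$\ell=2/\sqrt{pq}$ and $q\theta^2>1/p$. If $q>p$, then $\ell=2/q$ and
$q\theta>1$, and also $q\theta^2>1/p$ in case $\theta\ge1/p$. The strict
inequality now follows from \eqref{eq:Omega}.
\end{proof}

\subsection{The minimum of the expectation}

We first turn \eqref{eq:curv} into a Taylor bound that is uniform in $f$.

\begin{lemma}\label{lem:taylor}
Let $f\not\equiv0$ be entire, $x_0\in\R$, $\nu=\phi_f'(x_0)$ and $h=H_p(\di\nu)$.
Then
\[
\phi_f(x_0+x)\ge\phi_f(x_0)+\nu x+\frac h2x^2-|x|^3,\qquad x\in\R .
\]
\end{lemma}

\begin{proof}
For $p=\infty$ this follows from convexity. Let $p<\infty$, and take $x_0=0$
after a dilation. We claim that $\phi_f'(x)\ge\nu+hx-2x^2$ for $x>0$. Since
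$h\le1$, this is clear if $\phi_f'(x)\ge\nu+x$. Otherwise
$\nu\le\phi_f'\le\nu+x$ on $[0,x]$. The function $H_p(\di{\,\cdot\,})$ is
$2$-Lipschitz, so \eqref{eq:curv} gives $\phi_f''\ge h-2x$ at all but finitely
many points of $[0,x]$. The claim follows, since $\phi_f'$ is nondecreasing. In
the same way, $\phi_f'(x)\le\nu+hx+2x^2$ for $x<0$. Integrating these two bounds
proves the lemma.
\end{proof}

\begin{proposition}\label{prop:inf}
Let $\omega:=\Omega_{p,q}(\di{\nu_r})$. As $r\to\infty$,
\[
\inf_{0\ne f\in\Fpq}\E\,e^{qg_f(X)}=1+\frac{q\omega}{8u}+O(u^{-3/2}\log u).
\]
\end{proposition}

\begin{proof}
\emph{Lower bound.}
Given $f$, put $\nu=\phi_f'(\log r)$, $\tau=\nu-\nu_r$ and $h=H_p(\di\nu)$.
Suppose first that $|\tau|\le1$. By Lemma~\ref{lem:taylor},
\[
e^{qg_f(x)}\ge\exp\Bigl(q\tau x+\frac{qh}2x^2-q|x|^3\Bigr)
\ge T_{\tau,h}(x)-C|x|^3,\qquad x\in\R .
\]
The second inequality is Taylor's formula for $|x|\le1$. For $|x|\ge1$ its right
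side is negative once $C$ is large. By \eqref{eq:tails}, \eqref{eq:T} and
Lemma~\ref{lem:Omega},
\[
\E\,e^{qg_f(X)}\ge1+\frac q{8u}(q\tau^2+h)-Cu^{-3/2}
\ge1+\frac{q\omega}{8u}-Cu^{-3/2}.
\]
Now suppose that $|\tau|>1$, and let $\pm$ be the sign of $\tau$. Convexity gives
$g_f(x)\ge\tau x$. For large $u$ we have $\E e^{\pm qX}\ge1$ by \eqref{eq:T}, so
Jensen's inequality yields
\[
\E\,e^{qg_f(X)}\ge\bigl(\E e^{\pm qX}\bigr)^{|\tau|}\ge\E e^{\pm qX}
\ge1+\frac{q^2}{8u}-Cu^{-3/2}.
\]
This is enough, since $\omega\le q/4$.

\smallskip\noindent
\emph{Upper bound.}
Let $\nu$ attain the minimum in Lemma~\ref{lem:Omega} for $\eta=\nu_r$. Write
$\nu=n+t$ with $n\in\Z$ and $|t|\le\frac12$. With $\tau=\nu-\nu_r$ and
$h=H_p(|t|)$, we have $q\tau^2+h=\omega$ and hence $|\tau|\le\frac12$.

Let $k=\sum_{j\in\Z}k_jz^j$ be given by Lemma~\ref{lem:model} with
$\eps=u^{-1/2}\log u$. Cauchy's estimates give $|k_j|\le Ce^{-\eps|j|/2}$. Put
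\[
\delta:=\min\{1,p\},\qquad N:=\bigl\lceil(2+8/\delta)\sqrt u\,\bigr\rceil,\qquad
P(z):=\sum_{|j|\le N}k_jz^j .
\]
For $|z|=e^x$ with $|x|\le\eps/4$,
\[
|k(z)-P(z)|\le C\eps^{-1}e^{-N\eps/4}\le Cu^{-2/\delta}.
\]
The functional $M_p^\delta$ is subadditive, and $M_p(k,e^x)\asymp1$ in this range
by \eqref{eq:model}. Therefore
\begin{equation}\label{eq:Pk}
\phi_P(x)=\phi_k(x)+O(u^{-2}),\qquad |x|\le\eps/4 .
\end{equation}
For every real $x$, the coefficient bound gives
$M_p(P,e^x)\le C\sqrt u\,e^{N|x|}$.

Since $n\sim2u/q$, we have $n\ge N$ for large $u$. Thus
$f(z):=(z/r)^nP(z/r)$ is a polynomial, and
\[
g_f(x)=(n-\nu_r)x+\phi_P(x)-\phi_P(0).
\]
For $|x|\le\eps/4$, estimates \eqref{eq:model} and \eqref{eq:Pk} give
\[
g_f(x)=\tau x+\frac h2x^2+O(\mathcal E(x)),\qquad
\mathcal E(x):=\eps x^2+|x|^3\log u+u^{-2}.
\]
As $\eps\log u\to0$, it follows that $e^{qg_f(x)}\le T_{\tau,h}(x)+C\mathcal E(x)$
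there. For $|x|>\eps/4$ we use instead
\[
e^{qg_f(x)}+|T_{\tau,h}(x)|\le Cu^{q/2}e^{C\sqrt u|x|}.
\]
By \eqref{eq:tails}, this region contributes $O(u^{-2})$ to both expectations.
Lemma~\ref{lem:moments} also gives $\E\,\mathcal E(X)=O(u^{-3/2}\log u)$. Hence, by
\eqref{eq:T},
\[
\E\,e^{qg_f(X)}\le\E\,T_{\tau,h}(X)+Cu^{-3/2}\log u
\le1+\frac{q\omega}{8u}+Cu^{-3/2}\log u .\qedhere
\]
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
By \eqref{eq:reduction}, \eqref{eq:stirling} and Proposition~\ref{prop:inf},
\[
\Lambda_{p,q}(r)^q=\frac{e^u}{\sqrt{2\pi u}}
\Bigl(1+\frac{1-3q\omega}{24u}+O(u^{-3/2}\log u)\Bigr).
\]
Take the $q$th root and substitute $u=\alpha qr^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intervals}\textup{(iii)}]
For fixed $a\ne0$, Stirling's formula gives
\[
\Bigl(\frac{\Gamma(x+a)}{\Gamma(x)}\Bigr)^{1/a}=x+\frac{a-1}2+O(1/x),
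\qquad e^{\psi(x)}=x-\frac12+O(1/x).
\]
With $x=1+qn/2$ and $a=\pm q\ell/2$, we obtain
$y_n^\pm=n+\frac1q\pm\frac\ell2+O(1/n)$. If $\ell=1$, part (ii) finishes the
proof.

\smallskip\noindent
Let $\ell<1$, fix $\theta\in(\frac\ell2,\frac12)$, and choose $r$ with
$\alpha r^2=n+\frac1q\pm\theta$. Then $g_{z^n}(x)=\mp\theta x$, so by \eqref{eq:T},
\[
\E\,e^{qg_{z^n}(X)}=1+\frac{q^2\theta^2}{8u}+O(u^{-3/2}).
\]
Since $\Omega_{p,q}(\theta)<q\theta^2$, this exceeds the infimum in
Proposition~\ref{prop:inf} for large $n$. By \eqref{eq:reduction}, neither of the
points $n+\frac1q\pm\theta$ then lies in $\I_n$. As $\I_n$ is an interval
containing $[y_n^-,y_n^+]$, for large $n$ we have
\[
[y_n^-,y_n^+]\subset\I_n\subset
\Bigl(n+\frac1q-\theta,\ n+\frac1q+\theta\Bigr).
\]
Letting $\theta\downarrow\ell/2$ gives the endpoints. The density statement
follows, since each $\I_n$ is bounded.
\end{proof}

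\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Identity \eqref{eq:exact} holds at $r$ exactly when $\alpha r^2\in\bigcup_n\I_n$.
If $\ell=1$, then $y_0^-=0$, $y_n^+=y_{n+1}^-$ and $y_n^+\to\infty$, so the
intervals cover $[0,\infty)$. If $\ell<1$, their union has density less than one.
\end{proof}

\section{The best constant and the endpoint \texorpdfstring{$q=\infty$}{q=infinity}}
\label{sec:constant}

The best constant in \eqref{eq:FT} turns out to be decided at small radii. It
comes from the following two bounds.

\begin{lemma}\label{lem:global}
Let $0<p\le\infty$, $0<q<\infty$ and $r_0:=(\alpha q)^{-1/2}$. Then
$\Lambda_{p,q}(r)=1$ for $0\le r\le r_0$, and
\[
\Lambda_{p,q}(r)^q\,e^{-\frac{\alpha q}2r^2}\le e^{-1/2}\,\frac{r_0}r,\qquad r>0 .
\]
\end{lemma}

\begin{proof}
Let $f\not\equiv0$, $r>0$ and $\nu=\phi_f'(\log r)\ge0$. Convexity of $\phi_f$
gives $M_p(f,s)\ge M_p(f,r)(s/r)^\nu$. Integrating, and writing
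$u=\alpha qr^2/2$, we obtain
\[
\Lambda_{p,q}(r)^q\le\sup_{\nu\ge0}\frac{r^{q\nu}}{\m(\nu)}
=\sup_{m\ge0}\frac{u^m}{\Gamma(m+1)} .
\]
By log-convexity, $\Gamma(m+1)\ge e^{m\psi(1)}\ge2^{-m}$. So the supremum is $1$
for $u\le\frac12$, that is, for $r\le r_0$. Constants attain this value, and the
case $r=0$ follows by monotonicity.

\smallskip\noindent
For the second bound put $y=m+\frac12$. Maximizing in $u$ gives
\[
\frac{u^{m+1/2}e^{-u}}{\Gamma(m+1)}\le\frac{(y/e)^y}{\Gamma(y+\frac12)} .
\]
The logarithmic derivative of the right side is $\log y-\psi(y+\frac12)$. It is
nonpositive, because $\log y=\int_y^{y+1}\psi$ and $\psi$ is concave. So the right
side is at most its value $(2e)^{-1/2}$ at $y=\frac12$. Since $2u=r^2/r_0^2$, the
lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Let $q<\infty$. We must maximize
\[
V(r):=(1+r)e^{-\frac{\alpha q}2r^2}\Lambda_{p,q}(r)^q .
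\]
For $r\ge r_0$, Lemma~\ref{lem:global} gives
$V(r)\le(r_0+r_0/r)e^{-1/2}\le V(r_0)$. For $r\le r_0$ it gives
$V(r)=(1+r)e^{-\alpha qr^2/2}$. This is largest when $r(1+r)=1/(\alpha q)$, that
is, at $r=r_*<r_0$, where constants are extremal.

\smallskip\noindent
Let $q=\infty$. The bound $\Lambda_{p,\infty}(r)\le e^{\alpha r^2/2}$ is immediate
from the definition. For the converse we find $c\ge0$ such that
$M_p(e^{cz},s)e^{-\alpha s^2/2}$ is largest at $s=r$. If $p=\infty$, take
$c=\alpha r$. If $p<\infty$, then $M_p^p(e^{cz},s)=I_0(pcs)$, where $I_0$ is the
modified Bessel function. Let $j_1,j_2,\dots$ be the positive zeros of the Bessel
function $J_0$. The product formula \cite[9.5.10]{AS} gives
\[
\log M_p\bigl(e^{cz},\sqrt v\bigr)
=\frac1p\sum_{k\ge1}\log\Bigl(1+\frac{p^2c^2v}{j_k^2}\Bigr),
\]
which is concave in $v\ge0$. Its derivative at $v=r^2$ is
$\sum_kpc^2/(j_k^2+p^2c^2r^2)$. This sum is continuous in $c$, vanishes at $c=0$,
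and tends to infinity with $c$. Choose $c$ so that it equals $\alpha/2$. By
concavity, $\log M_p(e^{cz},\sqrt v)-\alpha v/2$ then has its maximum at $v=r^2$.
\end{proof}

\end{document}
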